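\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{rrule}{Reduction Rule}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ldel}{\textsc{Line-Graph-Edge Deletion}}
\newcommand{\ledit}{\textsc{Line-Graph-Edge Editing}}
\newcommand{\ladd}{\textsc{Line-Graph-Edge Addition}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\opt}{\operatorname{opt}}

\title{A Linear Vertex Kernel for Line Graph Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A line graph records which pairs of edges of a simple graph have a common endpoint. In \ldel{}, the task is to turn a given graph into a line graph by deleting at most $k$ edges. Eiben and Lochet (ESA 2020) gave a kernel with $O(k^5)$ vertices for this problem. We give a kernel with $O(k)$ vertices. Under the Exponential Time Hypothesis, this is optimal among kernels whose output parameter is $O(k)$. Both results also hold for \ledit{}. In contrast, we show that \ladd{} has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.
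\end{abstract}

\section{Introduction}

An edge modification problem asks whether at most $k$ changes to the edge set can put a graph into a prescribed class. Depending on the permitted changes, one speaks of deletion, addition or editing. If the class has finitely many minimal forbidden induced subgraphs, all three problems are fixed-parameter tractable~\cite{Cai}. Small kernels are harder to obtain, because repairing one obstruction can create another. Kratsch and Wahlstr\"om~\cite{KW} showed that this propagation can rule out polynomial kernels, and Cai and Cai~\cite{CaiCai} showed that it often does. Kernels with a linear number of vertices are known for a few classes, such as cluster graphs~\cite{CaoChen} and paw-free graphs~\cite{TPX}. Already for deletion to diamond-free graphs, no such kernel exists unless $\mathsf{NP}=\mathsf{coNP}$~\cite{TPX}.

Claw-free graphs and their subclasses have received particular attention. Cygan et al.~\cite{Cygan} found a polynomial kernel for deletion to $\{\text{claw},\text{diamond}\}$-free graphs. Eiben and Lochet~\cite{EL} answered a question of H\"uffner by giving a kernel with $O(k^5)$ vertices for \ldel{}. Very recently, Yuan, Sheng and Xiao~\cite{YSX} obtained a polynomial kernel for deletion to claw-free graphs, and Yuan~\cite{Yuan} excluded one for addition unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. To our knowledge, $O(k^5)$ has remained the best bound for line graphs, and the existence of polynomial kernels for editing and addition to line graphs, asked in~\cite{Survey,EL}, has remained open. Our main result is the following.

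\begin{theorem}\label{thm:main}
\ldel{} and \ledit{} admit kernels with $O(k)$ vertices. The kernels do not increase the parameter, and their output can be encoded in $O(k\log k)$ bits.
\end{theorem}

The proof uses an approximation algorithm, which may be of independent interest.

\begin{theorem}\label{thm:apx}
There is a constant $\alpha$ such that the minimization versions of both problems have polynomial-time $\alpha$-approximation algorithms.
\end{theorem}

We complement Theorem~\ref{thm:main} with two lower bounds. The first shows that the number of vertices has the right order. The second shows that the theorem does not extend to edge addition.

\begin{theorem}\label{thm:eth}
Under the Exponential Time Hypothesis (ETH), neither \ldel{} nor \ledit{} has a kernel with $o(k)$ vertices and output parameter $O(k)$. Neither has a kernel with $o(k/\log k)$ vertices, whatever the output parameter.
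\end{theorem}

\begin{theorem}\label{thm:add}
\ladd{} has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.
\end{theorem}

\subsubsection*{Overview of the Algorithm}

We take three ideas from Eiben and Lochet~\cite{EL}. Solutions are viewed as partitions into cliques. Large cliques stay intact and stop the propagation of changes. Among small cliques, changes travel only a constant distance, which is proved by first eliminating certain \emph{bad triangles}. In~\cite{EL}, a clique is large if it has at least $k+7$ vertices, so each step away from the obstructions costs a factor of $k$.

We replace this global threshold by a local one, in the spirit of the linear kernels for cluster graphs~\cite{CaoChen}. We start from a solution $A$ of size $O(k)$ and spread its cost over the cliques of the resulting line graph by a discounted random walk. Each clique receives a \emph{load}, and the loads sum to $O(k)$. Section~\ref{sec:structure} shows that a clique belongs to every optimal solution once its size is at least $55$ plus six times its load. As a result, each step away from $A$ costs only a constant factor. Section~\ref{sec:distance} shows that five steps suffice, by an argument that also allows added edges. Section~\ref{sec:apx} computes $A$. In Section~\ref{sec:finish} we cut out the $O(k)$ relevant vertices and pad each clique on the boundary in proportion to its load. The lower bounds are proved in Section~\ref{sec:lower}.

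\section{Preliminaries}

All graphs are finite and simple. A \emph{paw} is a triangle with a pendant edge, and a \emph{diamond} is $K_4$ minus an edge.

\paragraph{Kernelization.}
A \emph{kernel} is a polynomial-time algorithm that maps an instance $(G,k)$ to an equivalent instance $(G',k')$ of the same problem whose size is bounded by a function of $k$. A reduction rule is \emph{safe} if it preserves the answer.

\paragraph{Line graphs.}
The line graph $L(H)$ has vertex set $E(H)$, and two of its vertices are adjacent if they share an end in $H$. We study the following problem.

\begin{center}
\fbox{\parbox{0.92\textwidth}{\ldel{} (\textsc{Editing}, \textsc{Addition})\\[3pt]
Input: A graph $G$ and an integer $k\ge0$.\\
Parameter: $k$.\\
Question: Can $G$ be made a line graph by deleting (deleting or adding, adding) at most $k$ edges?}}
\end{center}

A \emph{layout} is a family of vertex sets, called \emph{members}, such that every member has at least two vertices, two members share at most one vertex, and every vertex is in at most two members. Whenever an operation produces a set with fewer than two vertices, we discard that set. A pair of vertices is \emph{covered} if it lies in a member.

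\begin{theorem}[Krausz, Beineke; see {\cite[Theorem 8.4]{Harary}}]\label{thm:char}
The following are equivalent for a graph $G$: (1) $G$ is a line graph; (2) some layout covers exactly the edges of $G$; (3) $G$ contains none of nine specific graphs, each on at most six vertices, as an induced subgraph.
\end{theorem}

Given a line graph $G$, one can find a graph $H$ with $G=L(H)$, and hence a layout as in (2), in polynomial time~\cite{DS}.

We treat deletion and editing together. In the editing variant all layouts are allowed. In the deletion variant the members must be cliques of $G$. The \emph{cost} of a layout is the number of uncovered edges plus the number of covered non-edges. By Theorem~\ref{thm:char}, the minimum cost equals the minimum size $\opt(G)$ of a solution. We give each edge the \emph{value} $+1$ and each non-edge the value $-1$, so a layout is optimal exactly when it maximizes the total value of the covered pairs. For disjoint sets $X,Y$, let $\val(X,Y)$ be the total value of the pairs between them.

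\begin{observation}\label{obs:basic}
Fix a layout and a set $W$ of $s$ vertices.
\begin{enumerate}
\item[(a)] If a member meets $W$ in a set $T$ of size $j$ with $2\le j<s$, then at least $\max\{(j-2)(s-j),\,s-3\}$ pairs between $T$ and $W\setminus T$ are uncovered.
\item[(b)] If $W$ is not contained in a member, then at least $s-3$ pairs in $W$ are uncovered.
\item[(c)] If $T$ is a largest intersection of $W$ with a member, then every $z\in W\setminus T$ is in at least $(s-3)/3$ uncovered pairs in $W$. If no pair in $W$ is covered, this holds for every $z\in W$.
\end{enumerate}
\end{observation}

\begin{proof}
A vertex outside a member is covered together with at most two vertices of that member. This gives the bound $(j-2)(s-j)$, which is at least $s-3$ for $j\ge3$. If $j=2$, at most one vertex of $W\setminus T$ is covered with both vertices of $T$, because their other members share at most one vertex. This proves (a). Part (b) follows from (a), unless no pair is covered, in which case it is trivial. In (c), the number of uncovered pairs at $z$ is at least $|T|-2$ and at least $s-1-2(|T|-1)$. Add twice the first bound to the second.
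\end{proof}

\section{Structure of Optimal Solutions}\label{sec:structure}

Fix a solution $A$, not necessarily optimal. Let $H$ be a graph without isolated vertices such that $E(H)=V(G)$ and $A$ is the set of pairs on which $G$ and $L(H)$ differ. We call the vertices of $H$ \emph{nodes} and reserve the word \emph{vertex} for $G$. Thus a vertex is a pair $uv$ of adjacent nodes, its \emph{ends}.

The \emph{star} $C_u$ is the set of vertices with end $u$, and $s_u=|C_u|$. Let $\delta(x)$ be the number of pairs of $A$ containing $x$, and let $\delta_u=\sum_{x\in C_u}\delta(x)$. Then $\sum_u\delta_u=4|A|$. A node is \emph{clean} if $\delta_u=0$. We identify subgraphs of $H$ with their edge sets. In particular, a \emph{triangle} will mean a set $\{ab,bc,ca\}\subseteq V(G)$.

In this section and the next, every member that we create is a subset of a star or of an old member. All our operations are therefore allowed in both variants.

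\begin{lemma}\label{lem:cut}
Let $K\subseteq V(G)$, $T=K\cap C_u$ and $j=|T|\ge2$. Let $p$ be the number of pairs of $A$ between $T$ and $K\setminus T$. Then $\val(T,K\setminus T)-2p$ is at most $j$ if $j\le3$, and at most $(4-j)|K\setminus T|$ if $j\ge4$. It is at most $0$ if $K$ contains no triangle through $u$.
\end{lemma}

\begin{proof}
A vertex $z\in K\setminus T$ has $n_z\le2$ neighbors in $T$ in the graph $L(H)$. Equality holds exactly when $z$ forms a triangle with two vertices of $T$, so it holds for at most $\binom j2$ vertices $z$. All claims follow from $\val(T,K\setminus T)\le2p+\sum_z(2n_z-j)$.
\end{proof}

\subsection{Inserting a Star}

Let $\PP$ be an optimal layout. A member $K$ is a \emph{piece at $u$} if $|K\cap C_u|\ge2$, and then $K\cap C_u$ is its \emph{trace} at $u$. We use the following notation.
\begin{itemize}
\item $W_u$ is the union of the traces at $u$.
\item $m_u$ is the size of the second largest trace at $u$, or $1$ if there are fewer than two traces.
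\item $\tau_u$ is the total size of those traces at $u$ that have at most three vertices and whose piece is not contained in $C_u$. Note that $\tau_u\le2|W_u|$.
\item $U(W)$ is the number of pairs in $W$ that are not covered by $\PP$.
\end{itemize}

\begin{lemma}\label{lem:insert}
For every node $u$,
\begin{align}
U(W_u)&\le2\delta_u+\tau_u,\label{eq:W}\\
U(C_u)&\le3\delta_u+\tau_u+\sum_{uv\in C_u\setminus W_u}(m_v-1).\label{eq:C}
\end{align}
\end{lemma}

\begin{proof}
Let $W$ be $W_u$ or $C_u$. Remove from every piece at $u$ its trace. If a vertex $y=uv\in W\setminus W_u$ lies in two members, remove it from one with the smaller intersection with $C_v$. Now $W$ can be added as a member.

Let $p_1$ and $p_2$ count the pairs of $A$ with exactly one and exactly two vertices in $C_u$. By Lemma~\ref{lem:cut}, separating the traces from their pieces loses value at most $2p_1+\tau_u$. The pairs inside the traces stay covered, and the newly covered pairs have value at least $U(W)-2p_2$. The member from which $y=uv$ is removed meets $C_u$ only in $y$ and meets $C_v$ in at most $m_v$ vertices, so this removal loses at most $\delta(y)+m_v-1$. The total value cannot increase. Since $p_1+p_2\le\delta_u$, both inequalities follow.
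\end{proof}

\subsection{Firm Stars}

To use \eqref{eq:C}, we need a bound on $m_v$ that can be computed without knowing $\PP$. We write $v\sim u$ for adjacency in $H$.

\begin{definition}[potential, load, firm node]
A \emph{potential} is a function $h\colon V(H)\to\mathbb{Q}_{\ge0}$ such that for every node $u$,
\begin{equation}\label{eq:pot}
s_u\,h(u)\ \ge\ 12\delta_u+\frac23\sum_{v\sim u}h(v).
\end{equation}
The \emph{load} of $u$ is $\lambda(u)=\delta_u+\sum_{v\sim u}h(v)$. The node $u$ is \emph{firm} if $s_u\ge6\lambda(u)+55$.
\end{definition}

\begin{lemma}\label{lem:load}
A potential with $\sum_u\lambda(u)=148|A|$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $Q$ be the transition matrix of the simple random walk on $H$, and let $b(u)=12\delta_u/s_u$. Equality in \eqref{eq:pot} is the linear system $h=b+\frac23Qh$. Its unique solution $\sum_{i\ge0}(\frac23Q)^ib$ is nonnegative and can be found by Gaussian elimination. Summing the equalities gives $\frac13\sum_us_uh(u)=48|A|$. Hence $\sum_u\lambda(u)=4|A|+\sum_vs_vh(v)=148|A|$.
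\end{proof}

\begin{lemma}\label{lem:second}
For every potential $h$, every optimal layout and every node $u$, we have $m_u\le h(u)+8$.
\end{lemma}

\begin{proof}
Let $g(u)=\max\{m_u-8,0\}$. We claim that
\begin{equation}\label{eq:sub}
s_u\,g(u)\le12\delta_u+\frac23\sum_{v\sim u}g(v).
\end{equation}
Write $s=s_u$, $m=m_u$ and $w=|W_u|$. We may assume $m>8$. The two largest traces share at most one vertex, so $w\ge2m-1$. Observation~\ref{obs:basic}(a) and \eqref{eq:W} give
\[
(m-2)w/3\le(m-2)(w-m)\le U(W_u)\le2\delta_u+2w.
\]
Thus $(m-8)w\le6\delta_u$, which proves \eqref{eq:sub} if $w\ge s/2$.

Suppose that $w<s/2$. Every covered pair in $C_u$ lies in $W_u$. Using \eqref{eq:C} with $\tau_u\le s$ and $m_v-1\le g(v)+7$, we get
\[
\frac{3s^2}8-\frac s4\le\binom s2-\binom w2\le U(C_u)\le3\delta_u+8s+\sum_{v\sim u}g(v).
\]
Since $m\le s/4+1/2$, it follows that $sm\le2\delta_u+6s+\frac23\sum_{v\sim u}g(v)$. This again implies \eqref{eq:sub}.

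Let $\mu$ be the maximum of $g-h$, attained at $u$. Subtracting \eqref{eq:pot} from \eqref{eq:sub} gives $s_u\mu\le\frac23s_u\mu$. Hence $\mu\le0$.
\end{proof}

\begin{lemma}\label{lem:firm}
If $u$ is firm with respect to some potential, then $C_u$ is a member of every optimal layout.
\end{lemma}

\begin{proof}
Write $s=s_u$, $U=U(C_u)$ and $t=|C_u\setminus W_u|$. We have $t(s-1)\le2U$. By Observation~\ref{obs:basic}(a), each trace counted in $\tau_u$ meets at least $s-3$ uncovered pairs in $C_u$. A pair meets at most four traces, so $\tau_u\le12U/(s-3)$. By \eqref{eq:C} and Lemma~\ref{lem:second},
\[
U\le3\lambda(u)+\tau_u+7t\le3\lambda(u)+\frac{26\,U}{s-3}\le3\lambda(u)+\frac U2.
\]
Thus $U\le6\lambda(u)<s-3$, and by Observation~\ref{obs:basic}(b) some member $K$ contains $C_u$. If $K\ne C_u$, then Lemma~\ref{lem:cut} gives $\val(C_u,K\setminus C_u)\le2\delta_u+4-s<0$, and splitting $K$ improves the layout.
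\end{proof}

\section{Bounding the Distance from $A$}\label{sec:distance}

We now use the potential of Lemma~\ref{lem:load}. Let $B_0$ be the set of nodes that are neither firm nor clean. Obtain $B_{i+1}$ from $B_i$ by adding all non-firm neighbors of nodes in $B_i$.

\begin{lemma}\label{lem:levels}
$\sum_{u\in B_5}s_u=O(|A|)$.
\end{lemma}

\begin{proof}
We have $|B_0|\le4|A|$ and $|B_{i+1}|\le|B_i|+\sum_{u\in B_i}s_u$. No node of $B_i$ is firm, so $\sum_{u\in B_i}s_u\le6\cdot148|A|+55|B_i|$. The claim follows by induction.
\end{proof}

Our goal is to show that some optimal layout keeps all stars outside $B_5$. Adapting the term from~\cite{EL}, we call a triangle \emph{bad} if it is contained in a member. Among the optimal layouts, choose $\PP$ to minimize first the number of bad triangles, then the number of covered non-edges, and then the number of members. This choice implies
\begin{equation}\label{eq:pos}
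\val(T,K\setminus T)>0\qquad\text{whenever }K\in\PP\text{ and }\emptyset\ne T\subsetneq K.
\end{equation}
Indeed, splitting $K$ creates no bad triangle. It lowers the cost if this value is negative, and it keeps the cost and uncovers a non-edge if the value is zero.

\begin{lemma}\label{lem:shapes}
\begin{enumerate}
\item[(a)] If $u$ is clean, then every piece at $u$ that is not contained in $C_u$ has a trace of size at most three and contains a triangle through $u$.
\item[(b)] A member $K$ that contains a triangle $T$ with three clean nodes is, as a subgraph of $H$, a triangle, a paw, a diamond or a $K_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:pos} and Lemma~\ref{lem:cut}. In (b), each node of $T$ is an end of at most one vertex of $K\setminus T$, by (a). Each of these at most three vertices contributes $1$ to $\val(T,K\setminus T)$, and any other vertex contributes $-3$. By \eqref{eq:pos}, there is no other vertex. Applying \eqref{eq:pos} to a single $z\in K\setminus T$ shows that $z$ is adjacent to at least half of the other vertices of $K\setminus T$, that is, it shares with them its end outside $T$. As $|K\setminus T|\le3$, this end is the same for all of them.
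\end{proof}

In the deletion variant, paws, diamonds and $K_4$'s of $H$ cannot be members. A reader interested only in deletion can ignore them in the next proof.

\begin{lemma}\label{lem:triangle}
Every bad triangle has a node in $B_3$, and hence all its nodes in $B_4$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:firm}, no node of a bad triangle is firm. So if a bad triangle avoids $B_{i+1}$, then every bad triangle sharing a node with it avoids $B_i$. Also, a bad triangle that avoids $B_0$ has clean nodes. Together with \eqref{eq:pos} and Lemma~\ref{lem:shapes}, this gives the following.
\begin{itemize}
\item[$(*)$] Let $ab$ belong to a bad triangle that avoids $B_1$. Every member containing $ab$ is a piece at $a$ or $b$. It is either a subset of $C_a$ or $C_b$, or it is a triangle, paw, diamond or $K_4$ that contains a triangle through $a$ or $b$.
\end{itemize}

Suppose that a bad triangle $T_0$ avoids $B_3$. If some member containing a vertex of $T_0$ is a paw, a diamond or a $K_4$, let $K$ be such a member. Otherwise $T_0$ is itself a member, and we let $K=T_0$. In both cases all triangles of $K$ avoid $B_1$. If $K$ is a $K_4$, put $T=K$; otherwise let $T$ be a triangle of $K$. Let $X$ be the node set of $T$, and let $r=|K\setminus T|\le2$. A \emph{side member} is a member other than $K$ that contains a vertex of $T$. It contains no other vertex of $K$, and $(*)$ applies to it.

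We remove $K$ in two steps, without lowering the total value and without creating a bad triangle. This will contradict the choice of $\PP$.

\medskip\noindent\emph{Step 1.} For each $v\in X$, remove from every piece at $v$ its trace, where pieces and traces always refer to $\PP$. Then add the sets $W_v$ for $v\in X$. Each vertex of $T$ has left all its old members, so the result is a layout.

Let $J=\bigcup_{v\in X}W_v\setminus T$. Each $f\in J$ has exactly one end $v\in X$. Call $f$ \emph{single} or \emph{double} according to whether it lies in one or two pieces at $v$. A double vertex now lies only in $W_v$. Let $J_M$ be the set of vertices of $J$ removed from the old member $M$, and let $\sigma$ be the number of single vertices. Then
\[
2|J|=\sigma+\sum_{M\in\PP}|J_M|\qquad\text{and}\qquad|J_K|=r.
\]
Let $\ell(M)$ be the total value of the pairs of $M$ that are no longer covered.

All newly covered pairs are edges, since the nodes of $X$ are clean. The sets $W_v$ cover $(|X|-1)|J|$ pairs between $T$ and $J$. Of these, $K$ covered $2r$, each side member $M$ covered at most $|J_M|$, and the other members covered none. If $M$ is disjoint from $T$, its traces at the nodes of $X$ are disjoint, and removing them one at a time gives $\ell(M)\le|J_M|$ by Lemma~\ref{lem:cut}. Finally, $\ell(K)\le\binom r2-r$. Therefore Step~1 raises the total value by at least
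\begin{equation}\label{eq:balance}
(|X|-3)|J|+\sigma-\binom r2-\sum_{M\text{ side}}\ell(M).
\end{equation}

The table lists all possibilities for a side member $M$ containing $ab\in T$, up to exchanging $a$ and $b$. The losses are obtained by direct counting.
\begin{center}
\begin{tabular}{lcl}
$M\setminus\{ab\}$ & $\ell(M)$ & requests\\\hline
subset of $C_a$; \ $\{ad,bd,ae\}$; \ $\{ad,bd,ae,be\}$ & $0$ & none\\
$\{ad,bd\}$ & $1$ & light at $d$\\
$\{ad,bd,de\}$; \ $\{ad,bd,ae,de\}$ & $2$ & heavy at $d$\\
$\{ad,bd,ae,be,de\}$ & $3$ & heavy at $d$, light at $e$\\
$\{ad,ae,de\}$ (the \emph{pendant} type) & $1$ & none
\end{tabular}
\end{center}
Except for the pendant type, we split the loss into \emph{requests} as shown. A light request has amount $1$ and a heavy request has amount $2$. The \emph{arms} of a request of $M$ at a node $d$ are $ad$ and $bd$; note that $d\notin X$. If $de\in M$, we call $de$ the \emph{tail} of $M$. The tail is not double. It is all that Step~1 leaves of $M$, so it can join a new member in place of $M$.

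\medskip\noindent\emph{Step 2.} We pay for the negative terms of \eqref{eq:balance} with the unit that each single vertex contributes to $\sigma$, and with new members. Each new member will be a subset of a star $C_d$ with $d\notin X$, made of double vertices and at most one tail. Each double vertex, and the tail of each side member, is used at most once. A double vertex otherwise lies only in some $W_v$, and $|W_v\cap C_d|\le1$. So we keep a layout. All pairs in the new members are edges, since each contains a vertex with a clean end.

For each node $d$ with a request, add the set $Y_d$ consisting of the double arms at $d$ and, if there is a heavy request at $d$, the tail of one member making such a request. The \emph{supply} at $d$ is $\binom{|Y_d|}2$ plus the number of single arms at $d$.

Suppose first that $|X|=4$, so $r=0$. The term $|J|$ in \eqref{eq:balance} pays $|J_M|/2$ to each side member $M$. By the table, this leaves a debt of at most $1$ per heavy request and no other debt. If there is a heavy request at $d$, the supply is at least the number of arms at $d$. This is at least the number of requests at $d$, since a request has two arms and an arm serves at most two requests. So all losses are paid.

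Now suppose that $X=\{a,b,c\}$. There are at most three side members, and hence at most three requests at a node $d$.
\begin{itemize}
\item With one request, the supply is at least $1$, and at least $2$ if the request is heavy.
\item With three requests, all three arms are double. The supply is $3$ if all requests are light and $6$ otherwise.
\item With two requests, there are three arms, and the common arm is double. If both requests are light, the supply is at least $2$. Otherwise it is $3$, $4$ or $6$, according to whether one, two or three arms are double.
\end{itemize}
The supply thus suffices, except for a shortfall of $1$ when $d$ has exactly two requests, both heavy, and only one double arm. This happens for at most one $d$. In this case $K$ is not a triangle, by the choice of $K$. Take $f\in K\setminus T$, with end $v\in X$. Every piece at $v$ containing the arm $vd$ is a side member and so avoids $f$. Hence $\{f,vd\}\subseteq W_v$ is a newly covered edge not counted in \eqref{eq:balance}, and it pays the shortfall.

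Two kinds of debt remain. For a pendant member $\{ab,ad,ae,de\}$, one of $ad,ae$ is not in the side member containing $ac$, so it is not used elsewhere. If it is single, its unit pays the loss. If it is double, we form a new member from it and the tail $de$. Finally, if $r=2$, the two vertices of $K\setminus T$ lie in no side member. Either one of them is single, or we add $K\setminus T$ as a new member. This pays $\binom r2$ and completes the proof.
\end{proof}

Call a node $u$ \emph{fixed} if $u\notin B_5$ and $s_u\ge2$.

\begin{lemma}\label{lem:fixed}
The optimal layout $\PP$ contains the star of every fixed node.
\end{lemma}

\begin{proof}
We first show that a node $v\notin B_4$ has at most one piece, and that this piece lies in $C_v$. For firm $v$ this follows from Lemma~\ref{lem:firm}. Otherwise $v$ is clean, and all pieces at $v$ lie in $C_v$ by Lemmas~\ref{lem:shapes}(a) and~\ref{lem:triangle}. If there were several, replacing them by their union would contradict the choice of $\PP$.

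Let $u$ be fixed. By Lemma~\ref{lem:firm} we may assume that $u$ is not firm. Then $u$ is clean, and neither $u$ nor any neighbor $v$ of $u$ is in $B_4$. Hence $\tau_u=0$ and $m_v=1$ for all $v\sim u$. By \eqref{eq:C}, all pairs in $C_u$ are covered, so the only piece at $u$ is $C_u$.
\end{proof}

\section{Finding an Approximate Solution}\label{sec:apx}

In this section we prove Theorem~\ref{thm:apx}. The algorithm begins by extracting large cliques greedily, as Dessmark et al.~\cite{Dessmark} do for cluster graphs, but it searches only among polynomially many candidates.

We maintain a graph $R$, initially $G$. For any three vertices, let $N$ be the intersection of their closed neighborhoods in $R$. We trim $N$ to a \emph{candidate} as follows. In the deletion variant, remove the vertices of a maximal matching of non-edges of $R[N]$, which leaves a clique. In the editing variant, repeatedly remove a vertex that has more than $|N|/24$ non-neighbors in the current graph $R[N]$. As long as some candidate has at least four vertices, choose a largest candidate $K$, append it to a list $\FF$, and delete the edges of $R[K]$ from $R$.

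For the analysis, let $A$ be an \emph{optimal} solution, and use the notation of Section~\ref{sec:structure} for it. The \emph{home} of $K\in\FF$ is a node $u$ that maximizes $|K\cap C_u|$. We put $K^\circ=K\cap C_u$ and call the vertices of $K\setminus K^\circ$ \emph{stray}. If $s_u\ge4$, the first set $K$ with home $u$ is the \emph{representative} of $u$, and we put $M_u=K^\circ$. If there is no such set, put $M_u=\emptyset$.

\begin{lemma}\label{lem:stray}
$\sum_{K\in\FF}|K|\,|K\setminus K^\circ|\le48|A|$.
\end{lemma}

\begin{proof}
Apply Observation~\ref{obs:basic}(c) to the layout of stars. A stray vertex of $K$ is non-adjacent in $L(H)$ to at least $(|K|-3)/3\ge|K|/12$ other vertices of $K$. At least $|K|/24$ of them are its neighbors in $R$ when $K$ is chosen. These edges belong to $A$ and are deleted from $R$ at that moment, so each edge is counted at most twice.
\end{proof}

\begin{lemma}\label{lem:rep}
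$\sum_{u:\,s_u\ge4}s_u(s_u-|M_u|)=O(|A|)$.
\end{lemma}

\begin{proof}
Let $s=s_u\ge4$. Let $Z_u$ be the set of vertices of $C_u$ that are stray in some $K\in\FF$ with $|K|\ge s/2$, and put $\varepsilon_u=2|Z_u|+\lfloor106\delta_u/s\rfloor$. By Lemma~\ref{lem:stray}, $\sum_us_u\varepsilon_u=O(|A|)$. This handles the nodes with $\varepsilon_u>s/100$. So assume $\varepsilon_u\le s/100$. As $\varepsilon_u$ is an integer, $s-\varepsilon_u\ge4$.

Consider a moment at which every set chosen so far has at least $s-\varepsilon_u$ vertices and a home other than $u$. We claim that some candidate has at least $s-\varepsilon_u$ vertices. Each chosen set meets $D=C_u\setminus Z_u$ in at most one vertex, so $R[D]=G[D]$. Take the three vertices of $D$ with the smallest values of $\delta$. The sum $\rho$ of these values is at most $6\delta_u/s$. Let $N$ be the set they define, before trimming. A vertex of $N\setminus C_u$ forms a pair of $A$ with one of the three, so $|N\setminus D|\le|Z_u|+\rho$.

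In the deletion variant, $D$ is a clique contained in $N$. The matching has at most $|N\setminus D|$ pairs, so the candidate has at least $|D|-|N\setminus D|\ge s-\varepsilon_u$ vertices. In the editing variant, $|D\setminus N|\le\rho$. Hence the set $D'$ of vertices $x\in D\cap N$ with $\delta(x)\le s/100$ has size at least $s-\varepsilon_u$. Each vertex of $D'$ has at most $s/100+|N\setminus D|\le s/50\le|D'|/24$ non-neighbors in $R[N]$, so none of them is trimmed. This proves the claim.

The process is finite, so $u$ has a representative $K$, and $|K|\ge s-\varepsilon_u\ge s/2$. Therefore $s(s-|M_u|)\le s\varepsilon_u+2|K|\,|K\setminus K^\circ|$. Sum over $u$ and apply Lemma~\ref{lem:stray}.
\end{proof}

An \emph{incidence} is a pair $(x,K)$ with $x\in K\in\FF$, and its \emph{weight} is $|K|$. It is \emph{correct} if $K$ is a representative and $x\in K^\circ$, and \emph{wrong} otherwise.

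\begin{lemma}\label{lem:wrong}
The wrong incidences have total weight $O(|A|)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:stray} handles the representatives and the sets with $|K\setminus K^\circ|\ge|K|/4$. Any other $K$ has $|K^\circ|>3|K|/4\ge3$, so its home $u$ has an earlier representative. When $K$ is chosen, every vertex of $K^\circ$ has at least $|K^\circ|-1-|K|/24\ge|K|/3$ neighbors in $R[K^\circ]$. Thus at least $|K|^2/8$ edges inside $C_u$ are deleted with $K$, and none of them lies inside $M_u$. By Lemma~\ref{lem:rep} there are $O(|A|)$ such edges in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
We first turn $\FF$ into a layout by discarding incidences. We must discard one of any three incidences at the same vertex, and one of any four incidences of the form $(x,K),(y,K),(x,K'),(y,K')$. This is a weighted hitting set problem with sets of size at most four, so it has a polynomial-time $4$-approximation~\cite{BE}. The wrong incidences form a hitting set, because the sets $M_u$ lie in distinct stars. We therefore obtain a layout $\PP_1$ by discarding weight $O(|A|)$. It covers all but $O(|A|)$ of the edges deleted from $R$. It also covers only $O(|A|)$ non-edges of $G$, since each of them is in $A$ or involves a wrong incidence.

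It remains to handle the final graph $R$. Form $R^+$ from $R$ by attaching to each vertex $x$ one pendant $K_4$, consisting of $x$ and three new vertices, for each member of $\PP_1$ containing $x$. We claim that there is a set $A^*\subseteq E(R)$ of size $O(|A|)$ such that $R^+-A^*$ is a line graph and $R-A^*$ has maximum degree at most $4$.

Take the stars of size at most three, and remove from them the $O(|A|)$ vertices $x$ that have $\delta(x)>0$ or a wrong incidence. Each incidence of a remaining vertex corresponds to a different end $u$ of it with $s_u\ge4$. Hence the reduced stars are cliques of $R$, and together with the pendant cliques they form a layout. Let $A^*$ be the set of edges of $R$ that they leave uncovered. Such an edge is in $A$, or lies in a star $C_u$ with $s_u\ge4$ but not inside $M_u$, or lies in a smaller star and contains a removed vertex. The claim follows from Lemma~\ref{lem:rep}.

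The algorithm now starts with $S=\emptyset$. While $R^+-S$ contains one of the nine obstructions of Theorem~\ref{thm:char}, it adds the vertices of this obstruction that lie in $V(G)$ to $S$. Each obstruction contains a new edge of $A^*$, so $|S|\le6|A^*|$. At most $|A^*|+4|S|=O(|A|)$ edges of $R$ meet $S$.

Compute a layout that covers exactly the edges of the line graph $R^+-S$. By Observation~\ref{obs:basic}(b), every pendant $K_4$ at a vertex outside $S$ is a member. The members inside $V(G)$ form a layout $\PP_2$ that covers exactly the edges of $R-S$. Because of the pendant cliques, each vertex is in at most two members of $\PP_1\cup\PP_2$. No edge of $R$ lies inside a member of $\PP_1$. So $\PP_1\cup\PP_2$ is a layout of cost $O(|A|)$, and in the deletion variant its members are cliques.
\end{proof}

\section{Finishing the Proof}\label{sec:finish}

Let $A$ now be the solution computed by Theorem~\ref{thm:apx}, and define $H$, $h$, $\lambda$ and $B_5$ from it. Let $Z$ be the set of vertices $x$ that have $\delta(x)>0$ or an end in $B_5$. By Lemma~\ref{lem:levels}, $|Z|=O(|A|)$. We apply the following rule once.

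\begin{rrule}\label{rule}
Delete all vertices outside $Z$. For every fixed node $u$ with $C_u\cap Z\ne\emptyset$, add $\lceil432\lambda(u)\rceil+110$ new vertices, adjacent to each other and to all of $C_u\cap Z$. Keep $k$ unchanged.
\end{rrule}

\begin{proof}[Proof of safeness]
Let $G'$ be the new graph. Let $H'$ consist of the edges of $H$ in $Z$ and one new pendant edge at $u$ for each vertex added for $u$. Then $G'$ and $L(H')$ differ exactly on $A$. Every old node of $H'$ keeps its value $\delta_u$. If it is not fixed, it also keeps its whole star.

Put $h'(u)=h(u)+1/12$ for the old nodes that are not fixed, and $h'(u)=1/12$ for the fixed nodes and the new leaves. Inequality \eqref{eq:pot} for $h'$ is immediate at the new leaves. At old nodes that are not fixed, it follows from the same inequality for $h$. A fixed node $u$ has degree $p\ge432\lambda(u)+110$ in $H'$, and the right side of \eqref{eq:pot} is at most $12\lambda(u)+p/18\le p/12$. So $h'$ is a potential for $H'$. The new load of a fixed node satisfies $\lambda'(u)\le\lambda(u)+p/12$, and hence $6\lambda'(u)+55\le p$. Thus every fixed node of $H'$ is firm.

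By Lemma~\ref{lem:fixed} for $G$ and Lemma~\ref{lem:firm} for $G'$, each of the two graphs has an optimal layout containing the stars of all its fixed nodes. In both graphs, every edge with a vertex outside $Z$ lies in such a star. So if a further member contained a vertex outside $Z$, this vertex would have no neighbor in it, contrary to optimality. All further members are therefore subsets of $Z$.

The fixed stars have the same intersections with $Z$ in both graphs, and $G[Z]=G'[Z]$. Hence a family of subsets of $Z$ completes the fixed stars to an allowed layout of $G$ if and only if it does so for $G'$. The two costs are equal, because only pairs inside $Z$ contribute. We conclude that $\opt(G')=\opt(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $|A|>\alpha k$, return the no-instance $(K_{1,3},0)$. Otherwise apply Reduction Rule~\ref{rule}. At most $2|Z|$ stars meet $Z$, so by Lemma~\ref{lem:load},
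\[
|V(G')|\le|Z|+111\cdot2|Z|+432\cdot148|A|=O(k).
\]
All steps take polynomial time. The graph $G'$ is determined by the $O(k)$ edges of $H'$ and the $O(k)$ pairs in $A$, which take $O(k\log k)$ bits.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Deletion and Editing}

We show that instances with few vertices can be solved quickly, so that a smaller kernel would give a subexponential algorithm.

\begin{lemma}\label{lem:exact}
Both variants can be solved on $n$-vertex graphs in time $2^{O(n\log(2+k/n))}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:apx}, we either reject or obtain $A$ and $H$ with $|A|\le\alpha k$. Suppose that $\PP$ is a layout of cost at most $k$. After splitting members, we may assume that each member induces a connected subgraph of $G$. Let $T_u$ be a largest intersection of $C_u$ with a member, or empty if no member meets $C_u$. At most $k+|A|$ pairs inside stars are uncovered. By Observation~\ref{obs:basic}(c) and $\sum_us_u=2n$,
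\[
\sum_u(s_u-|T_u|)s_u\le6(k+|A|)+6n.
\]
So the set $E^*$ of edges of $G$ that lie inside no $T_u$ has size $O(k+n)$.

Give each vertex two \emph{slots}, and assign the members containing it to different slots. For each $u$, guess $T_u$ and the slots that its member uses on $T_u$, and link these slots. There are $\prod_u3^{s_u}=9^n$ guesses, and we skip those for which $E^*$ exceeds the bound above. Next guess at most $2n$ further links, each joining slots of the two vertices of an edge of $E^*$. There are $\sum_{j\le2n}\binom{4|E^*|}{j}=2^{O(n\log(2+k/n))}$ choices.

An edge inside a member $K$ either belongs to $E^*$ or lies in some $T_u$. In the second case $K$ is the member defining $T_u$, and the two slots are already linked. Hence, for a guess given by a spanning forest, the nontrivial components of linked slots are exactly the members of $\PP$. Each guess can be checked in polynomial time.
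\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
\textsc{Cluster Deletion} and \textsc{Cluster Editing} ask for at most $k$ deletions or edits that produce a disjoint union of cliques. Under ETH, neither can be solved in time $2^{o(k)}n^{O(1)}$~\cite{KU}. Given an instance $(G,k)$, attach to every vertex $x$ a clique consisting of $x$ and $k+3$ new vertices. In a layout of cost at most $k$, each attached clique lies in a member by Observation~\ref{obs:basic}(b). This member has no other vertex, as that would cost at least $k+3$. The remaining members are then disjoint, and they give a clustering of $G$ of cost at most $k$. Conversely, a clustering together with the attached cliques is a layout of the same cost.

So under ETH neither of our problems can be solved in time $2^{o(k)}n^{O(1)}$. A kernel with $o(k)$ vertices and parameter $O(k)$ would give this running time by Lemma~\ref{lem:exact}. The same holds for any kernel with $n'=o(k/\log k)$ vertices, since its parameter can be capped at $(n')^2$.
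\end{proof}

\subsection{Addition}

We use an OR-cross-composition~\cite{BJK}. It suffices to combine, in polynomial time, $2^\ell$ instances of \textsc{3-Sat} on the same $n$ variables into one instance that has parameter $(n+\ell)^{O(1)}$ and is a yes-instance exactly when some formula is satisfiable. We select a formula by propagation along a binary tree, an idea of Kratsch and Wahlstr\"om~\cite{KW}.

\begin{proof}[Proof of Theorem~\ref{thm:add}]
Let the formulas be $\varphi_w$ for $w\in\{0,1\}^\ell$. We assume that no formula repeats a clause and that each clause has three distinct variables. Add selector variables $y_1,\dots,y_\ell$. We build a circuit of binary AND gates, some of which are called \emph{alarms}. Its inputs are the constant true, written $[\epsilon]$, and an input $[\epsilon,p]$ for each literal $p$ of the $n+\ell$ variables. The gates are as follows.
\begin{itemize}
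\item For each string $w$ of length $i-1<\ell$ and each bit $b$, there are the gates $[wb]=[w]\wedge[w,(y_i=b)]$ and $[wb,p]=[wb]\wedge[w,p]$ for all literals $p$.
\item For each clause $p_1\vee p_2\vee p_3$ of $\varphi_w$, there are a gate $g=[w,\neg p_1]\wedge[w,\neg p_2]$ and an alarm $g\wedge[w,\neg p_3]$.
\item For each variable $x$, there is an alarm $[\epsilon,x]\wedge[\epsilon,\neg x]$.
\end{itemize}
Under an assignment, $[w]$ is true exactly when $w$ is a prefix of the selector string, and $[w,p]$ is true exactly when both $[w]$ and $p$ are. So no alarm is true if and only if the selected formula is satisfied.

The graph $G$ is a union of cliques $D_g$, one for each input or gate $g$. Each wire is a vertex lying in the cliques of its two ends. Each variable $x$ is a vertex lying in the cliques of $[\epsilon]$, $[\epsilon,x]$ and $[\epsilon,\neg x]$. Each non-alarm clique also has four private vertices. Choose $q=(n+\ell)^{O(1)}$ that bounds both the size of these cliques and the number of inputs and gates true under any one assignment. Put $k=q^4$ and give each alarm clique $k+4$ private vertices. Any two of the cliques share at most one vertex.

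Suppose that some assignment makes no alarm true. Let $M$ be the union of the cliques $D_g$ with $g$ true, so $|M|\le q^2$. A false gate has at most one true input and feeds only false gates, so its clique meets $M$ in at most one vertex. The clique of a false input meets $M$ only in its variable vertex. Hence $M$ and the cliques $D_g$ with $g$ false form a layout. It covers all edges and at most $k$ non-edges.

Conversely, take a layout that covers all edges and at most $k$ non-edges. By Observation~\ref{obs:basic}(b), each $D_g$ lies in a member $M_g$. If the two inputs of a gate $g$ have the same member, this member shares two wires with $D_g$ and so equals $M_g$. This cannot happen for an alarm, since its $k+4$ private vertices are non-adjacent to the private vertices of its inputs.

The vertex of a variable $x$ lies in at most two members, and its alarm forces $M_{[\epsilon,x]}\ne M_{[\epsilon,\neg x]}$. So exactly one of these two members equals $M_{[\epsilon]}$. Set the corresponding literal to true. By induction, every true input or gate has the member $M_{[\epsilon]}$. Therefore no alarm is true, and the selected formula is satisfiable.
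\end{proof}

\section{Concluding Remarks}

Deletion and editing to line graphs have kernels with $O(k)$ vertices, while addition is unlikely to have any polynomial kernel. The constants in Theorems~\ref{thm:main} and~\ref{thm:apx} are large, and we have not tried to optimize them. Several questions remain. For kernels that may increase the parameter arbitrarily, Theorem~\ref{thm:eth} leaves a gap of a factor $\log k$. Our kernel has a short encoding but may have quadratically many edges, and we do not know whether $O(k)$ edges suffice. Finally, our arguments rely on two members sharing at most one vertex, so they do not answer the question of Eiben and Lochet about line graphs of multigraphs.

\end{document}
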